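\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}

\title[Sharp speed of convergence in Wasserstein distance]{On the sharp speed
of convergence of empirical measures in Wasserstein distance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For every measure on a Polish space and every $p\ge1$, we determine the mean
$p$-Wasserstein error of the empirical measure, up to a factor $\log n$, by a
deterministic transport problem. In the critical dimension $d=2p>2$ we remove
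the logarithm from the bound of Fournier and Guillin, which gives the optimal
rate. For every infinite-dimensional Gaussian measure on a separable Banach
space we find the exact first-order asymptotics of the error, with no
assumption on the small ball function.
\end{abstract}

\maketitle

\section{Introduction}

Let $(E,\rho)$ be a Polish space, let $1\le p<\infty$, and let $\mu$ be a
probability measure on $E$ with a finite $p$-th moment. Given independent
variables $X_i$ of law $\mu$, we study the Wasserstein distance between $\mu$
and $L_n=\frac1n\sum_{i\le n}\delta_{X_i}$, mostly through
\[
 w_n=\big(\E W_p^p(L_n,\mu)\big)^{1/p}.
\]
Extending an argument of Dudley \cite{Du}, Boissard and Le Gouic \cite{BLG}
showed that if $\mu$ is carried by a bounded set $S$ with covering numbers
$N(S,\delta)$, then
\begin{equation}\label{blg}
 \E W_p(L_n,\mu)\le C\Big(t+n^{-1/2p}\int_t^{\operatorname{diam}S/4}
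 N(S,\delta)^{1/2p}\,d\delta\Big),\qquad t>0 .
\end{equation}
They derived from it rates in finite dimension and for Gaussian measures, and
raised the question of the sharp asymptotics in the Gaussian case.

The bound \eqref{blg} was refined by Weed and Bach \cite{WB}, among others. The
Euclidean case was developed in \cite{DSS,FG,Fo}, and function spaces in
\cite{Lei,HY,Co}. The closest work to our first theorem is by Boedihardjo
\cite{Bo}. For $p=1$ he characterizes $w_n$, up to a factor $(\log n)^{3/2}$,
by uniform quantization errors. For $p>1$ he obtains an upper bound and leaves
the characterization open.

We consider only independent samples, and do not revisit the Markov chain
results of \cite{BLG}. The letters $c,C$ denote positive constants, which are
universal unless otherwise indicated.

\subsection{Main result and the finite-dimensional case}

When $p>1$, several short moves cost less than one long move. Mass can
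therefore be relayed cheaply wherever $\mu$ has mass available to take over.
Covering numbers and quantization errors ignore this effect, and the following
definition accounts for it.

\begin{definition}
Let $m,\ell\ge1$. An \emph{$(m,\ell)$-route} is a random sequence
$(Y_0,\dots,Y_T)$ in $E$, of random length $T\ge1$, such that $Y_0$ and $Y_T$
have law $\mu$ and
\[
 \operatorname{Law}(Y_0,Y_T)\le m\,\mu\otimes\mu,\qquad
 \E\sum_{0<i<T}\delta_{Y_i}\le(\ell-1)\mu .
\]
We write $\Gamma(m,\ell)$ for the infimum of
$\E\sum_{i=1}^T\rho(Y_{i-1},Y_i)^p$ over such routes.
\end{definition}

Thus $\Gamma(m,1)$ is a transport cost with a capacity constraint, in the sense
of \cite{KM}. For finitely supported $\mu$, $\Gamma(m,\ell)$ is the value of a
linear program.

\begin{theorem}\label{main}
For $0\le j\le J=\lceil\log_4n\rceil$, set $m_j=1\vee4^{-j}n$ and
$\theta_j=\big(2^{-j}\Gamma(m_j,2^j)\big)^{1/p}$. Then
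\begin{equation}\label{two}
 c\max_{0\le j\le J}\theta_j\le w_n\le Cp^2\sum_{j=0}^J\theta_j .
\end{equation}
In addition,
\begin{equation}\label{lp}
 w_n^p\le C_p\sum_{j=0}^J2^{-j}\,\Gamma(m_j,1).
\end{equation}
\end{theorem}

The two sides of \eqref{two} differ by at most $Cp^2\log(2n)$. They have the
same order when the $\theta_j$ decay geometrically away from their maximum.
Inequality \eqref{lp} contains the refinement of \eqref{blg} given in
\cite{WB}, as we check after Lemma \ref{cluster}.

\begin{remark}
Theorem \ref{main} falls short of a formula for $w_n$ up to constants, but no
such formula can depend only on the orders of magnitude of the $\theta_j$. Take
$p=1$, so that $\Gamma(m,\ell)=\Gamma(m,1)$. Consider the uniform laws on
$[0,1]^2$ and on $\{1,2,3,4\}^{\mathbb N}$, where two sequences first differing
at index $k$ are at distance $2^{-k}$. In both cases
$\Gamma(m,1)\asymp m^{-1/2}$, so $\theta_j\asymp n^{-1/2}$ for all $j$. Yet
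$w_n\asymp(\log n/n)^{1/2}$ in the first case \cite{AKT}, whereas the explicit
formula for $W_1$ on a tree gives $w_n\asymp n^{-1/2}\log n$ in the second.
\end{remark}

In $\R^d$ with $d=2p$, the known bound for general measures is
$w_n^p\le C_dn^{-1/2}\log(1+n)$ \cite{FG,Fo}. Relays remove the logarithm as
soon as $p>1$, for instance for $W_2$ in $\R^4$.

\begin{theorem}\label{critical}
Let $d\ge3$ and $p=d/2$. Every probability measure $\mu$ on $[0,1]^d$ satisfies
\[
 \E W_p^p(L_n,\mu)\le C_d\,n^{-1/2}.
\]
For $\mu$ on $\R^d$ and $q>2p$, the same holds with $C_d$ replaced by
$C_{d,q}(\int|x|^qd\mu)^{p/q}$.
\end{theorem}

A measure with two atoms shows that this rate is optimal. Together with
\cite{FG,AKT,BL}, the theorem gives the worst case on the cube for all $d$ and
$p\ge1$:
\[
 \sup_\mu\E W_p^p(L_n,\mu)\asymp
 \begin{cases}
  n^{-1/2}& d\le2p,\ (d,p)\ne(2,1),\\
  (\log n/n)^{1/2}&(d,p)=(2,1),\\
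  n^{-p/d}& d>2p.
 \end{cases}
\]
The gain over a tree bound when the density is bounded below is known, see
\cite{NWB}. The point here is that nothing is assumed about $\mu$.

\subsection{Gaussian measures on Banach spaces}

Let now $\mu$ be a centered Gaussian measure on a separable Banach space $E$,
not carried by a finite-dimensional subspace. Let
$\psi(t)=-\log\mu(\|x\|\le t)$. Under a doubling condition and a growth
condition on $\psi$, it is proved in \cite{BLG} that
$\E W_2(L_n,\mu)\le C(\mu)\psi^{-1}(\log n)$. To state the exact answer, write
$I$ for mutual information and set
\[
 D(R)=\inf\big\{(\E\|X-Y\|^2)^{1/2}:\ X\sim\mu,\ Y\sim\mu,\ I(X;Y)\le R\big\}.
\]
This is the distortion-rate function with prescribed output law, see
\cite{SLY}.

\begin{theorem}\label{gauss}
For every such $\mu$ and every $1\le p<\infty$,
\[
 \frac{W_p(L_n,\mu)}{D(\log n)}\longrightarrow1
 \quad\text{almost surely and in $L^q$ for all $q<\infty$.}
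\]
Moreover, $D(R)\le8\psi^{-1}(R)$ for all $R>0$, and
$\liminf_{R\to\infty}D(R)/\psi^{-1}(R)\ge\sqrt2$.
\end{theorem}

In particular, the leading term does not depend on $p$. The bound of \cite{BLG}
holds without its two hypotheses, and asymptotically with a universal constant
(we have not optimized the value $8$).

The link between $\psi$ and the optimal $n$-point quantization error
$\delta_{n,2}$ goes back to \cite{DFMS}. Taking $X$ and $Y$ conditionally
independent given their common code point shows that
$D(\log n)\le2\delta_{n,2}$. Hence
$W_2(L_n,\mu)\le(2+o(1))\delta_{n,2}$ almost surely, for every $\mu$ as above.

\begin{corollary}\label{examples}
Let $1\le p<\infty$. The following hold almost surely and in mean.
\begin{enumerate}
\item If $E$ is a Hilbert space and the covariance of $\mu$ has eigenvalues
$\lambda_k\sim Ak^{-b}$ with $b>1$, then, with $\mathrm B$ the Beta function,
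\[
 W_p(L_n,\mu)\sim\Big(\frac{2A\,I_b^{\,b}}{b-1}\Big)^{1/2}(\log n)^{(1-b)/2},
 \qquad I_b=\tfrac12\mathrm B\big(\tfrac1b,1-\tfrac1{2b}\big).
\]
\item If $\mu$ is the law of Brownian motion in $\R^d$ on $[0,1]$, with the
supremum norm, then
\[
 \sqrt{\log n}\;W_p(L_n,\mu)\to c_d=\sup_{R>0}\sqrt R\,D_*(R)\in(0,\infty),
\]
where $D_*$ is defined like $D$ for the norm
$\|z\|_*=\min_{v\in\R^d}\sup_t|z(t)-v|$.
\end{enumerate}
\end{corollary}

For Brownian motion in $L^2[0,1]$, (1) gives
$W_p(L_n,\mu)\sim\sqrt2I_2/(\pi\sqrt{\log n})$ with $I_2\approx1.198$. This is
$I_2$ times the optimal quantization error \cite{LP}. The constant asked for in
\cite{BLG} is then $4I_2/\pi\approx1.526$. In case (2), Coste \cite{Co}
recently bounded the sequence asymptotically between two constants of ratio $4$
and conjectured that it has a limit. We do not know a closed form for $c_d$.

\section{Proof of Theorem \ref{main}}

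We use $W_p$ for finite measures of equal mass. The cost $W_p^p$ is subadditive
under sums of pairs of measures. In particular, adding the same measure to both
arguments does not increase it.

An optimal plan between $L_n$ and $\mu$ is bounded by
$\sum_i\delta_{X_i}\otimes\mu$. The expectation $\bar\pi$ of a measurably
chosen optimal plan is therefore a coupling of $\mu$ with itself, and
\begin{equation}\label{avg}
 \bar\pi\le n\,\mu\otimes\mu,\qquad\int\rho^p\,d\bar\pi=w_n^p .
\end{equation}

Replacing $\mu$ by $\mu'$ changes $w_n$ by at most $2W_p(\mu,\mu')$. It changes
$\Gamma(m,\ell)^{1/p}$ by at most $2\ell^{1/p}W_p(\mu,\mu')$: apply the kernel
of an optimal coupling independently to each point of a route, and use
Minkowski's inequality. So in the proofs of Theorem \ref{main} and of the bound
on the cube we may assume that $\mu$ has finite support.

For a signed measure $\xi$ of mass zero and $s\ge0$, set
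$V_s(\xi)=W_p(\xi_++s\mu,\xi_-+s\mu)$. For a probability measure $\nu$, the
triangle inequality through $(\nu+\mu)/2$ gives
$W_p(\nu,\mu)\le2^{-1/p}\big(W_p(\nu,\mu)+V_1(\nu-\mu)\big)$. Hence
\begin{equation}\label{remove}
 W_p(\nu,\mu)\le2p\,V_1(\nu-\mu).
\end{equation}

The next lemma, valid for any $\mu$, replaces the step up the tree in
\cite{BLG}.

\begin{lemma}\label{step}
Fix an $(m,\ell)$-route. Given $Y_0=x$, let $K(x,\cdot)$ be the law of $Y_T$
and $\chi(x)$ the expected cost. Let $\xi=h\mu$ have mass zero and a finite
$p$-th moment.
\begin{enumerate}
\item If $\ell=1$, then
$V_0(\xi)\le V_0(\xi K)+2(\int|h|\chi\,d\mu)^{1/p}$.
\item If $h$ is bounded and $a_k=\min\{(|h|-k/\ell)_+,1/\ell\}$, then
\[
 V_1(\xi)\le V_1(\xi K)+2\sum_{k\ge0}\Big(\int a_k\chi\,d\mu\Big)^{1/p}.
\]
\item If $\ell=1$ and $s,t\ge0$, then
\[
 V_{s+t}(\xi)^p\le\int|h|\chi\,d\mu+
 \Big(V_s(\xi K)+2\Big(\int(|h|-t)_+\chi\,d\mu\Big)^{1/p}\Big)^p .
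\]
\end{enumerate}
\end{lemma}

\begin{proof}
For $a\ge0$, the measure $\E[a(Y_0)\sum_i\delta_{(Y_{i-1},Y_i)}]$ has marginals
$a\mu+\lambda$ and $(a\mu)K+\lambda$, where
$\lambda=\E[a(Y_0)\sum_{0<i<T}\delta_{Y_i}]$. Its cost is $\int a\chi\,d\mu$.
If $\ell=1$ then $\lambda=0$, and if $a\le1/\ell$ then $\lambda\le\mu$.

For (1), move $\xi_\pm$ to $\xi_\pm K$, use the triangle inequality, and remove
the common part of $\xi_+K$ and $\xi_-K$. For (2), do the same in the presence
of $\mu$, moving the layers $a_k\mathbf 1_{\pm h>0}\,\mu$ one after the other.

For (3), let $h'$ be $h$ truncated at $\pm t$, and let $h''=h-h'$. Put
$\alpha=(h'_+\mu)K$ and $\beta=(h'_-\mu)K$, so that $\alpha+\beta\le t\mu$.
Then $W_p^p(h'_+\mu+\beta,\ \alpha+h'_-\mu)\le\int|h|\chi\,d\mu$. Subtract
these two measures from $\xi_++(s+t)\mu$ and $\xi_-+(s+t)\mu$ respectively, and
remove the common part $t\mu-\alpha-\beta$. What remains is
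$h''_+\mu+\alpha+s\mu$ and $h''_-\mu+\beta+s\mu$. Moving $h''_\pm\mu$ by $K$
turns these into $\xi_\pm K+s\mu$, which are at distance at most $V_s(\xi K)$.
\end{proof}

\begin{proof}[Proof of the upper bounds in Theorem \ref{main}]
Choose optimal $(m_j,2^j)$-routes, with kernels $K_j$, and write
$\xi_j=(L_n-\mu)K_0\cdots K_j=h_j\mu$. Since $m_J=1$, we have $\xi_J=0$. The
route with $j=0$ has a single step, so $\E W_p^p(L_n,L_nK_0)\le\theta_0^p$. By
\eqref{remove},
\begin{equation}\label{start}
 w_n\le\theta_0+2p\,\|V_1(\xi_0)\|_{L^p}.
\end{equation}
The kernel $K_0\cdots K_j$ preserves $\mu$ and has density at most $m_j$. Thus
$1+h_j(y)$ is an average of $n$ i.i.d. variables in $[0,m_j]$ with mean $1$.
For $1\le j\le J$ we have $m_{j-1}/n=4^{1-j}$, so by Bernstein's inequality
\[
 \E h_{j-1}(y)^2\le4^{1-j},\qquad
 \pr\big(|h_{j-1}(y)|>u2^{-j}\big)\le2e^{-u/6}\quad(u\ge0).
\]
Apply Lemma \ref{step}(2) to $\xi_{j-1}$ and the $j$-th route. Since
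$\E a_k(y)\le2^{1-j}e^{-k/6}$, we obtain
$\|V_1(\xi_{j-1})\|_{L^p}\le\|V_1(\xi_j)\|_{L^p}+Cp\,\theta_j$. Summing over
$j$ proves the upper bound in \eqref{two}.

For \eqref{lp}, use optimal $(m_j,1)$-routes instead, and put
$x_j=2^{-j}\Gamma(m_j,1)$. Let $t_j=2^{-j/2}/3$,
$s_j=1-t_1-\dots-t_j\ge0$ and $v_j=\|V_{s_j}(\xi_j)\|_{L^p}$. We have
$\E(|h_{j-1}|-t_j)_+\le\E h_{j-1}^2/(4t_j)\le3\cdot2^{-3j/2}$. Lemma
\ref{step}(3) then gives
\[
 v_{j-1}^p\le2x_j+(v_j+y_j)^p,\qquad y_j=2\big(3\cdot2^{-j/2}x_j\big)^{1/p}.
\]
By induction and Minkowski's inequality,
$v_0\le(2\sum x_j)^{1/p}+\sum y_j\le C_p(\sum x_j)^{1/p}$. We conclude with
\eqref{start}.
\end{proof}

For the lower bound we use the radius function of \cite{CCM},
\[
 r_m(x)=\min\{r\ge0:\ \mu(\bar B(x,r))\ge1/m\}.
\]
It is $1$-Lipschitz. The next lemma is a standard greedy clustering.

\begin{lemma}\label{cluster}
On a finite metric space, $\Gamma(m,1)\le4^p\int r_m^p\,d\mu$.
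\end{lemma}

\begin{proof}
Scan the points in order of increasing $r_m$. Declare $x$ a center if all
earlier centers are at distance greater than $2r_m(x)$. Every point $x$ is then
within $2r_m(x)$ of its nearest center. The Voronoi cell $A$ of a center $z$
contains $\bar B(z,r_m(z))$, so $\mu(A)\ge1/m$. Use the coupling
$\sum_A\mu|_A\otimes\mu|_A/\mu(A)$.
\end{proof}

If $\mu$ is carried by $S$, then $\mu(r_m>2\delta)\le N(S,\delta)/m$. Inserting
this in Lemma \ref{cluster} and summing over $j$ in \eqref{lp}, we recover the
known bound
\[
 w_n^p\le C_p\int_0^{\operatorname{diam}S}\delta^{p-1}
 \min\big\{1,\sqrt{N(S,\delta)/n}\big\}\,d\delta .
\]

\begin{lemma}\label{pone}
On a finite metric space, let $\Delta(m)$ be the value of $\Gamma(m,1)$ for
$p=1$. For $n\ge2$ and $1\le m\le n$, we have
$\E W_1(L_n,\mu)\ge c_0\sqrt{m/n}\,\Delta(m)$, where $c_0\in(0,1]$ is
universal.
\end{lemma}

\begin{proof}
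Two balls of mass at least $2/3$ intersect, so
$\Delta(1)\le2\int r_{3/2}\,d\mu$. By this and Lemma \ref{cluster}, it suffices
to prove that $\E W_1(L_n,\mu)\ge c\sqrt{m/n}\int r\,d\mu$ for $r=r_m$ and
$3/2\le m\le n$.

Let $v(x,s)$ be the mass of the open ball $B(x,s)$. When $r(x)>0$, choose
$s(x)$ in $\{4^{-k}r(x):k\ge0\}$ so as to maximize
$s/\sqrt{v(x,s)\vee n^{-1}}$. Put $v(x)=v(x,s(x))\le1/m\le2/3$. Comparison with
$s=r(x)$ and with $s=s(x)/4$ gives
\begin{equation}\label{scale}
 s(x)\ge r(x)\sqrt{m\,(v(x)\vee n^{-1})},\qquad
 v(x,s(x)/4)\vee n^{-1}\ge v(x)/16 .
\end{equation}

Let $S_1$ be the set of these points with $v(x)\le16/n$. For $x\in S_1$, the
sample misses $B(x,s(x))$ with probability at least $e^{-32}$. Since
$W_1(L_n,\mu)\ge\int\min_i\rho(x,X_i)\,d\mu(x)$, we get
$\E W_1(L_n,\mu)\ge e^{-32}\sqrt{m/n}\int_{S_1}r\,d\mu$.

Let $S_2$ be the set where $v(x)>16/n$. Choose successively $x_i\in S_2$
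outside the balls $B(x_k,s(x_k))$, $k<i$, with $s(x_i)$ maximal, until these
balls cover $S_2$. Write $s_i=s(x_i)$ and $v_i=v(x_i)$, and set
$\phi_i=(s_i/2-\rho(x_i,\cdot))_+$. Since $\rho(x_i,x_k)\ge s_i\vee s_k$ for
$i\ne k$, every sum $\sum_i\pm\phi_i$ is $1$-Lipschitz. Therefore
$W_1(L_n,\mu)\ge\sum_i|\int\phi_i\,d(L_n-\mu)|$.

By \eqref{scale}, $\phi_i\ge s_i/4$ on a set of mass at least $v_i/16$. Also,
$\phi_i$ vanishes on a set of mass at least $1/3$. Its variance thus satisfies
$\sigma_i^2\ge cs_i^2v_i\ge cs_i^2/n$. As $0\le\phi_i\le s_i$, the variable
$G=\int\phi_i\,d(L_n-\mu)$ has $\E G^4\le C(\E G^2)^2$. Hence
\[
 \E|G|\ge c\,\sigma_i/\sqrt n\ge c\,s_i\sqrt{v_i/n}
 \ge c\sqrt{m/n}\;r(x_i)\,v_i .
\]
Finally $r\le2r(x_i)$ on $B(x_i,s_i)$, so summing over $i$ gives
$\E W_1(L_n,\mu)\ge c\sqrt{m/n}\int_{S_2}r\,d\mu$.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem \ref{main}]
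The case $j=0$ follows from \eqref{avg}. Let $j\ge1$, $\ell=2^j$, $m=m_j$ and
$A=\lceil2/c_0\rceil$.

Erasing loops shows that $\Gamma(m,A\ell)$ is the value of a finite linear
program over paths in the support of $\mu$. We dualize the constraint on the
interior points. This gives a function $g\ge0$ such that
\[
 \Gamma(m,A\ell)=\min_\pi\int\rho^0_g\,d\pi-(A\ell-1)\int g\,d\mu .
\]
Here $\pi\le m\,\mu\otimes\mu$ ranges over couplings of $\mu$ with itself, and
$\rho_g^0(x,y)$ is the minimum of
$\sum_i\rho(y_{i-1},y_i)^p+\sum_{0<i<T}g(y_i)$ over paths from $x$ to $y$.

Let $\rho_g\ge\rho_g^0$ be the shortest-path metric for the edge lengths
$\rho(x,y)^p+\frac12(g(x)+g(y))$, $x\neq y$. Let $W_1^g$ and $\Delta^g$ refer
to this metric. Then
\begin{gather*}
 \Delta^g(m)\ge\Gamma(m,A\ell)+\frac{A\ell}2\int g\,d\mu,\\
 W_p^p(L_n,\mu)\ge W_1^g(L_n,\mu)-\frac12\int g\,d(L_n+\mu).
\end{gather*}
Apply Lemma \ref{pone} to $\rho_g$. Since $\sqrt{m/n}\ge1/\ell$, we obtain
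\[
 w_n^p\ge\frac{c_0}\ell\,\Delta^g(m)-\int g\,d\mu
 \ge\frac{c_0}{\ell}\,\Gamma(m,A\ell).
\]
Now take an $(m,A\ell)$-route. Keep its endpoints, and those interior points
whose index lies in an independent uniform residue class modulo $2A$. The
result is an $(m,\ell)$-route, because $\ell/2\le\ell-1$. Its cost is at most
$(2A)^{p-1}$ times the original one. Hence $w_n\ge c_0\theta_j/(2A)$.
\end{proof}

\section{Proof of Theorem \ref{critical}}

In this section constants depend on $d$. Let $\mu$ have finite support in
$[0,1)^d$. We use the dyadic bound of \cite{DSS,FG} (see also
\cite[Proposition 1]{WB}). For $p=d/2$ and probability measures $\alpha,\beta$
on $[0,1)^d$, it reads
\begin{equation}\label{tree}
 W_p^p(\alpha,\beta)\le C\sum_{Q\text{ dyadic}}|Q|^{1/2}\,|\alpha(Q)-\beta(Q)|,
\end{equation}
where $|Q|$ is the volume of $Q$. We apply it where $\mu$ is far from uniform,
which cannot happen at too many scales, and we use relays elsewhere.

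\emph{Step 1: counting cubes.} For a dyadic cube $Q$ with $\mu(Q)>0$, put
$n_Q=n\mu(Q)$, $\omega(Q)=\sqrt{|Q|\mu(Q)}$, and
\[
 b_j(Q)=\sum_R\Big(\sqrt{\mu(R)/\mu(Q)}-\sqrt{|R|/|Q|}\Big)^2,
\]
where $R$ runs over the cubes $j$ generations below $Q$. Let $H_k\in[0,1]$ be
the sum of $\omega(Q)$ over generation $k$. Expanding the square, the sum of
$\omega(Q)b_j(Q)$ over generation $k$ equals $2(H_k-H_{k+j})$. Thus
\begin{equation}\label{hell}
 \sum_Q\omega(Q)b_j(Q)\le2j .
\end{equation}
Call $R\subset Q$ \emph{$Q$-regular} if $\mu(R)/\mu(Q)$ lies between
$\frac12|R|/|Q|$ and $2|R|/|Q|$. Any other $R$ contributes at least $c|R|/|Q|$
to the corresponding $b_j(Q)$. Call $Q$ \emph{balanced} if all its children are
$Q$-regular.

The children of a balanced cube have mass at most $\mu(Q)/4$. So for each
$i\in\mathbb Z$, the balanced cubes with $2^i\le n_Q<2^{i+1}$ are disjoint, and
their weights $\omega(Q)$ sum to at most $1$ by Cauchy--Schwarz. With
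\eqref{hell} for $j=1$, we get for every $\eps>0$
\begin{equation}\label{count}
 \sum_{Q\text{ unbalanced}}\omega(Q)\le C,\qquad
 \sum_{Q\text{ balanced}}\omega(Q)\min(n_Q,n_Q^{-1})^\eps\le C_\eps .
\end{equation}

\emph{Step 2: the bad part.} Let $\xi=L_n-\mu$, and let $\mu_Q$ be $\mu$
conditioned on $Q$. Then $\xi$ is the finite sum of the measures
\[
 \xi_Q=\sum_{Q'\text{ child of }Q}\xi(Q')\mu_{Q'}-\xi(Q)\mu_Q ,
\]
cubes of mass zero being omitted. Their total variations satisfy
$\E\|\xi_Q\|\le4\mu(Q)$ and $\E\|\xi_Q\|^2\le C\mu(Q)/n$. Let $n_0$ be a large
constant. Call $Q$ \emph{good} if it is balanced, $n_Q\ge n_0$, and
$\|\xi_Q\|\le\mu(Q)n_Q^{-1/4}$. Let $\xi'=\sum_{Q\text{ good}}\xi_Q$.

For good $Q$, the density of $\xi_Q$ with respect to $\mu$ is bounded by
$C\|\xi_Q\|/\mu(Q)\le Cn_Q^{-1/4}$. Along nested good cubes, $n_Q$ drops each
time by a factor at least $4$. So $|\xi'|\le\mu$ if $n_0$ is large, and
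$\mu+\xi'$ is a probability measure.

Since $\xi_Q(R)=0$ unless $R\subsetneq Q$, we have
$\sum_R|R|^{1/2}|\xi_Q(R)|\le|Q|^{1/2}\|\xi_Q\|$. By \eqref{tree},
\[
 \E W_p^p(L_n,\mu+\xi')\le
 C\sum_Q|Q|^{1/2}\,\E\big[\|\xi_Q\|\mathbf 1_{Q\text{ not good}}\big].
\]
The term of index $Q$ is at most $Cn^{-1/2}\omega(Q)$ times
\begin{itemize}
\item $1$, if $Q$ is unbalanced;
\item $n_Q^{1/2}$, if $Q$ is balanced and $n_Q<n_0$;
\item $n_Q^{-1/4}$ otherwise, by the second moment bound.
\end{itemize}
By \eqref{count}, the sum is at most $Cn^{-1/2}$.

\emph{Step 3: the good part.} Kantorovich duality provides functions $f,g$ on
the support of $\mu$ such that
\begin{equation}\label{dual}
 W_p^p(\mu+\xi',\mu)=\int f\,d\xi'-\int g\,d\mu,\qquad
 f(x)-f(y)\le|x-y|^p+g(y).
\end{equation}
Taking $x=y$ shows that $g\ge0$. Write $f_R,g_R$ for averages under $\mu_R$.

Fix a good cube $Q$. Let $k$ be the largest integer with
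$2^{k(d+1)}\le n_Q^{1/8}$; then $k\ge1$ if $n_0$ is large. Starting from $Q$,
split a cube whenever it is fewer than $k$ generations below $Q$ and all its
children are $Q$-regular. This yields a partition $\mathcal R$ of $Q$ into
$Q$-regular cubes, finer than the partition into children. For $j<k$, a cube of
$\mathcal R$ lying $j$ generations below $Q$ has a child that is not
$Q$-regular. Such cubes therefore have total volume at most $Cb_{j+1}(Q)|Q|$.

Define $F=f_R$ on each $R\in\mathcal R$. By regularity,
$g_R\le2^{kd+1}g_Q$. Averaging \eqref{dual}, we get for adjacent
$R,R'\in\mathcal R$
\[
 |f_R-f_{R'}|\le C\big(|R|^{1/2}+|R'|^{1/2}\big)+2^{kd+1}g_Q .
\]
A line parallel to an axis meets at most $2^k$ cubes of $\mathcal R$. The
oscillation of $F$ on it is thus at most $C\sum|R|^{1/2}+Cn_Q^{1/8}g_Q$, where
the sum is over the cubes that it meets. A uniform line through $Q$ in a given
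axis direction meets $R$ with probability $(|R|/|Q|)^{1-1/d}$. Join two
independent uniform points of $Q$ by changing one coordinate at a time. With
$\bar F$ the Lebesgue average of $F$ on $Q$, we find
\begin{align*}
 \frac1{|Q|}\int_Q|F-\bar F|\,dx
 &\le C|Q|^{1/2}\sum_{R\in\mathcal R}\Big(\frac{|R|}{|Q|}\Big)^{1+(p-1)/d}
   +Cn_Q^{1/8}g_Q\\
 &\le C|Q|^{1/2}B_Q+Cn_Q^{1/8}g_Q,
\end{align*}
where $B_Q=\sum_{j\ge1}2^{-j(p-1)}b_j(Q)+n_Q^{-\eps}$ and
$\eps=(p-1)/(8d+8)$.

The measure $\xi_Q$ has mass zero, and its density with respect to $\mu$ is
constant on each $R\in\mathcal R$. Using regularity again,
\begin{align*}
 \int f\,d\xi_Q=\int(F-\bar F)\,d\xi_Q
 &\le C\frac{\|\xi_Q\|}{|Q|}\int_Q|F-\bar F|\,dx\\
 &\le C\|\xi_Q\|\,|Q|^{1/2}B_Q+Cn_Q^{-1/8}\int_Qg\,d\mu .
\end{align*}
Summed over good cubes, the last term is at most $Cn_0^{-1/8}\int g\,d\mu$. For
$n_0$ large, it is absorbed by $-\int g\,d\mu$ in \eqref{dual}. Therefore
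\[
 \E W_p^p(\mu+\xi',\mu)\le
 Cn^{-1/2}\sum_{Q\text{ balanced},\ n_Q\ge n_0}\omega(Q)B_Q\le Cn^{-1/2},
\]
by \eqref{hell} and \eqref{count}, because $p>1$. With Step 2 and the triangle
inequality, this proves the bound on the cube.

\emph{Step 4: unbounded support.} As in \cite{DSS,FG}, let $A_0$ be the unit
ball, let $A_k=\{2^{k-1}<|x|\le2^k\}$ for $k\ge1$, and put
$\tilde\mu=\sum_kL_n(A_k)\mu_{A_k}$. We have
$W_p^p(\tilde\mu,\mu)\le C\sum_k2^{kp}|\xi(A_k)|$. Conditioning on the numbers
$L_n(A_k)$ and applying the bounded case in each $A_k$ gives
$\E W_p^p(L_n,\tilde\mu)\le C\sum_k2^{kp}\,\E\sqrt{L_n(A_k)/n}$. Hence
$w_n^p\le Cn^{-1/2}\sum_k2^{kp}\sqrt{\mu(A_k)}$. Rescale so that
$\int|x|^qd\mu=1$ and use Markov's inequality. \qed

\section{Proofs in the Gaussian case}

We use the standard expansion $X=\sum_lf_l(X)e_l$ of $X\sim\mu$. Here
$f_l\in E^*$, $f_l(e_k)=\delta_{lk}$, the $f_l(X)$ are independent standard
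normal variables, and the series converges in every $L^q$. Put
$A_k=\max_{l\le k}\|f_l\|$. The law of the $N$-th partial sum is the standard
Gaussian measure $\gamma$ on $\R^N$, equipped with a norm for which
$|z_l|\le A_k\|z\|$ whenever $l\le k\le N$.

Let $D_N$ be the function $D$ of this measure. Projecting a coupling, or adding
independent tails to it, shows that $D_N\to D$ uniformly. Likewise, $w_n$ is
the limit of its finite-dimensional versions.

The function $D^2$ is convex and nonincreasing, and finite partitions show that
it tends to $0$. Shannon's lower bound for the first $k$ coordinates,
$\sum_{l\le k}\E f_l(X-Y)^2\ge ke^{-2I(X;Y)/k}$, gives
\begin{equation}\label{shannon}
 D(R)\ge e^{-R/k}/A_k\qquad\text{for every }k .
\end{equation}
The same statements hold for $D_N$, with $k\le N$.

The key fact is that the optimal coupling is log-concave, whatever the norm.
The idea that Schr\"odinger potentials inherit convexity through Pr\'ekopa's
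theorem is due to Fathi, Gozlan and Prod'homme \cite{FGP}, for the Euclidean
cost; see also \cite{CP}.

\begin{lemma}\label{plan}
Let $R>0$ and $r=D_N(R)$. There are $\kappa>0$ and a coupling $(X,Y)$ of
$\gamma$ with itself whose law $\pi$ has density $e^\iota$ with respect to
$\gamma\otimes\gamma$, where
\[
 \iota(x,y)=u(x)+u(y)-\kappa\|x-y\|^2/r^2
\]
for some function $u$, and which has the following properties. Let $Z=X-Y$.
\begin{enumerate}
\item $\E\iota(X,Y)=R$, $\E\|Z\|^2=r^2$, and
$R'\ge R+\kappa(1-D_N(R')^2/r^2)$ for all $R'\ge0$.
\item Each of $u(X)$, $\kappa\|Z\|^2/r^2$ and $\iota(X,Y)$ deviates from its
mean by more than $t$ with probability at most $Ce^{-c\min(t,\,t^2/\kappa)}$.
\item $\kappa\ge k(1-A_kr)/2$ for all $k\le N$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $-1/\beta<0$ be a subgradient of $D_N^2$ at $R$, and put $\kappa=\beta r^2$.
This gives the inequality in (1).

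\emph{Construction.} Let $\mathcal C$ be the set of even functions $\phi$ with
$\phi(0)=0$ such that both $\phi$ and $\Phi=|x|^2/2-\phi$ are convex. It is
convex, and compact for locally uniform convergence. For $\phi\in\mathcal C$,
the functions $\phi$ and $\Phi$ are nonnegative and have $1$-Lipschitz
gradients. Set
\[
 \Psi(x)=-\log\int e^{-\Phi(x-z)-\beta\|z\|^2}dz .
\]
This function is even, and it is convex by Pr\'ekopa's theorem (marginals of
log-concave functions are log-concave). Moreover,
\[
 |x|^2/2-\Psi(x)=\log\int
 e^{\langle x,z\rangle-|z|^2/2+\phi(x-z)-\beta\|z\|^2}dz
\]
is convex by H\"older's inequality. So $\phi\mapsto\Psi-\Psi(0)$ maps
$\mathcal C$ into itself, continuously by dominated convergence. The
Schauder--Tychonoff theorem gives a fixed point $\phi$. With $u$ equal to
$\phi$ plus a suitable constant, $\pi=e^\iota\gamma\otimes\gamma$ then has both
marginals equal to $\gamma$. Its Lebesgue density is proportional to
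$e^{-\Phi(x)-\Phi(y)-\beta\|x-y\|^2}$.

\emph{Proof of (1).} Every coupling $\pi'$ of $\gamma$ with itself satisfies
\[
 I(\pi')+\beta\int\|x-y\|^2d\pi'=H(\pi'|\pi)+2\int u\,d\gamma ,
\]
where $H$ is relative entropy. The left side is at least $R+\kappa$, by the
choice of $\beta$. It tends to $R+\kappa$ along a minimizing sequence for
$D_N(R)$. Hence $2\int u\,d\gamma=R+\kappa$, and this sequence tends to $\pi$
in total variation. The marginals being fixed, the costs converge. So
$\E\|Z\|^2=r^2$ and $\E\iota=R$.

\emph{Proof of (3).} Integration by parts along the vector field $(x,y)$ gives
$2N=2\E\langle X,\nabla\Phi(X)\rangle+2\beta\E\|Z\|^2$. That is,
\begin{equation}\label{virial}
 \kappa=\E\langle X,\nabla\phi(X)\rangle=\sum_{l\le N}(1-v_l),\qquad
 v_l=\E X_l\partial_l\Phi(X)=\E\partial_l^2\Phi(X)\le1 .
\end{equation}
The derivative $\partial_{x_l}+\partial_{y_l}$ annihilates $\|x-y\|^2$.
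Integrating it by parts against $x_l$ gives
\[
 1=\E X_l\big(\partial_l\Phi(X)+\partial_l\Phi(Y)\big)
  =2v_l+\E Z_l\,\partial_l\Phi(Y).
\]
The function $\partial_l\Phi$ is odd and $1$-Lipschitz, so
$\E\,\partial_l\Phi(Y)^2\le1$ by the Gaussian Poincar\'e inequality. Thus
$1-v_l\ge(1-A_kr)/2$ for $l\le k$, which proves (3).

\emph{Proof of (2).} Suppose that $G\ge0$, $\E G^2\le\kappa$, and
$\pr(|G-a|>t)\le Ce^{-ct^2}$ for some $a$ and all $t>0$. Then $G^2$ satisfies
the tail bound in (2). It suffices to check these conditions for
$G=\sqrt{\phi(X)}$ and for $G=\sqrt\beta\|Z\|$.

In the first case, $\E\phi(X)\le\kappa$ by convexity and \eqref{virial}. Also
$|\nabla\phi|^2\le2\phi$, so $\sqrt\phi$ is $1$-Lipschitz and Gaussian
concentration applies.

In the second case, let $\zeta$ be an independent standard exponential
variable, and put $S=(\beta\|Z\|^2+\zeta)^{1/2}$. The density of $S$ on
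$(0,\infty)$ is proportional to
\[
 e^{-s^2}\,s\iint_{\sqrt\beta\|x-y\|\le s}e^{-\Phi(x)-\Phi(y)}\,dx\,dy .
\]
By Pr\'ekopa's theorem, this is $e^{-s^2}$ times a log-concave function. Hence
$\pr(|S-\E S|>t)\le2e^{-t^2}$, by concentration for strongly log-concave laws.
We conclude since $0\le S-\sqrt\beta\|Z\|\le\sqrt\zeta$.
\end{proof}

By (3), $\kappa\ge k/4$ as soon as $r\le1/(2A_k)$, uniformly in $N\ge k$.
Letting $N\to\infty$ in (1), we obtain for each fixed $T$
\begin{equation}\label{slow}
 D(R+T)/D(R)\to1\qquad(R\to\infty).
\end{equation}

\begin{lemma}\label{converse}
Let $0<\eps<1$. As $R\to\infty$, we have
$\pi'\big(\|x-y\|\le(1-\eps)D(R)\big)\to0$, uniformly over measures
$\pi'\le e^R\mu\otimes\mu$ whose marginals are at most $\mu$.
\end{lemma}

\begin{proof}
Consider first dimension $N$, with the notation of Lemma \ref{plan}. Let
$\mathcal A$ be the set where $\|x-y\|^2\le(1-\eps)r^2$ and both $u(x)$ and
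$u(y)$ exceed $\int u\,d\gamma-\eps\kappa/4$. On $\mathcal A$ we have
$\iota\ge R+\eps\kappa/2$. Therefore
$\pi'(\mathcal A)\le e^R\gamma\otimes\gamma(\mathcal A)\le e^{-\eps\kappa/2}$.
By (2) and the assumption on the marginals,
\[
 \pi'\big(\|x-y\|^2\le(1-\eps)r^2\big)\le Ce^{-c\eps^2\kappa}.
\]
In general, apply this to the projections of $\pi'$ and let $N\to\infty$. Since
$1-\eps<\sqrt{1-\eps}$, we get the bound $Ce^{-c\eps^2k}$ whenever
$D(R)<1/(2A_k)$, and $k$ is arbitrary.
\end{proof}

\begin{proof}[Proof of Theorem \ref{gauss}]
\emph{Lower bound.} Lemma \ref{converse}, applied to the coupling \eqref{avg}
with $p=1$, gives $\E W_1(L_n,\mu)\ge(1-o(1))D(\log n)$.

\emph{Upper bound.} Fix $0<\eps<1$ and a large integer $k\ge4\eps^{-2}$. Put
$a=\min\{1/(2A_k),D(1)/2\}$. Take $n$ large, then $N$ large, and work in
$\R^N$. Let $r_j=2^j(1+\eps)D_N(\log n)$, and let $J\ge0$ be the last index
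with $r_J\le a$. For $j\le J$, choose $R_j>1$ with $D_N(R_j)=r_j$. Lemma
\ref{plan} provides $\pi_j$, $\iota_j$ and $\kappa_j\ge k/4$. Let $K_j$ be the
kernel of $\pi_j$, and put $K_{J+1}(x,\cdot)=\gamma$.

By (1), $\log n-R_0\ge\eps\kappa_0/2$ and $R_{j-1}-R_j\ge3\kappa_j/4$. Hence
\[
 t_j:=\log n-R_j\ge\tfrac\eps2(\kappa_0+\dots+\kappa_j).
\]
Write $(L_n-\gamma)K_0\cdots K_j=h_j\gamma$. Then $h_j(y)$ is the conditional
expectation, given the sample, of $\frac1n\sum_i(e^{\iota_j(X_i',y)}-1)$. Here
the $X_i'$ are obtained by running the kernels $K_0,\dots,K_{j-1}$
independently from the $X_i$, so they are i.i.d. with law $\gamma$.

As in the soft covering lemma (see \cite{Cu}), split $e^{\iota_j}$ according to
whether it exceeds $ne^{-t_j/2}$. Use the variance for the bounded part, and
(2) for the rest. This gives
\[
 \E\int|h_j|\,d\gamma\le e^{-t_j/4}+2\pi_j(\iota_j>R_j+t_j/2)
 \le Ce^{-c\eps t_j}\le Ce^{-c\eps^2k(j+1)} .
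\]
Since $\E|h_j(y)|\le2$, Cauchy--Schwarz gives, for any $\chi\ge0$,
\[
 \E\int|h_j|\chi\,d\gamma\le
 \Big(2\,\E\int|h_j|\,d\gamma\Big)^{1/2}\|\chi\|_{L^2(\gamma)} .
\]
By (2), the $L^{2p}(\pi_j)$ norm of $\|x-y\|$ is at most
$r_j(1+C_p/\sqrt k)$. Let $M=(\int\|x\|^{2p}d\mu)^{1/2p}$, which bounds the
same moment for every $N$. Move $L_n$ to $L_nK_0$, then apply Lemma
\ref{step}(1) with $K_1,\dots,K_{J+1}$. We obtain
\[
 w_n\le(1+C_p\eps)\,r_0+C_p\sum_{j=1}^{J}\eta^jr_j+C_p\eta^{J+1}M,
 \qquad\eta=e^{-c\eps^2k/p}.
\]
Choose $k$ so large that $\eta\le\eps/4$. Since $2^{J+1}r_0>a$, we get
$w_n\le(1+C_p\eps)r_0+C_pM(r_0/a)^2$. Let $N\to\infty$, then $n\to\infty$, then
$\eps\to0$. This gives $w_n\le(1+o(1))D(\log n)$. With the lower bound,
$\E W_p(L_n,\mu)\sim w_n\sim D(\log n)$.

\emph{Concentration.} Let $\sigma^2$ be the weak variance of $\mu$. As a
function of the sample, $W_p(L_n,\mu)$ is $\sigma n^{-1/(p\vee2)}$-Lipschitz
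for the Cameron--Martin norm of $\mu^{\otimes n}$. So its deviation from its
mean exceeds $t$ with probability at most
$2\exp(-n^{2/(p\vee2)}t^2/2\sigma^2)$. By \eqref{shannon},
$D(\log n)\ge n^{-o(1)}$. Almost sure and $L^q$ convergence follow.

\emph{Comparison with $\psi$.} Given $T>0$ and $R$ large, let
$n=\lfloor e^{R-T}\rfloor$. The coupling \eqref{avg} gives mass at most
$ne^{-R}\le e^{-T}$ to the set $\{\|x-y\|\le\sqrt2\psi^{-1}(R)\}$. Thus
$\E W_1(L_n,\mu)\ge(1-e^{-T})\sqrt2\psi^{-1}(R)$. By \eqref{slow}, the left side
is equivalent to $D(R)$. Letting $T\to\infty$ proves the lower estimate.

For the upper estimate, let $\psi_N$ be the small ball function in dimension
$N$. It is convex by Pr\'ekopa's theorem, and $\psi_N\le\psi$ by Anderson's
inequality. Let $U$ have the law $\gamma$ conditioned on $\{\|x\|\le s\}$.
Harg\'e's theorem \cite{Ha} states that a centered law with log-concave density
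with respect to $\gamma$ is dominated by $\gamma$ in the convex order. By
Strassen's theorem, we can therefore write $X=U+h$ with $X\sim\gamma$ and
$\E[h\,|\,U]=0$. Differentiating
$e^{-\psi_N(s)}=(2\pi)^{-N/2}s^N\int_{\|x\|\le1}e^{-s^2|x|^2/2}dx$, we find
\[
 \E|h|^2=N-\E|U|^2=-s\psi_N'(s)\le2\big(\psi_N(s/2)-\psi_N(s)\big).
\]
Let $Y=h+U'$, where $U'$ is a copy of $U$ independent of $(U,h)$. Then
$\|X-Y\|\le2s$, and
\[
 I(X;Y)\le I(h;Y)\le\E H\big(\operatorname{Law}(Y|h)\,\big|\,\gamma\big)
 =\psi_N(s)+\tfrac12\E|h|^2\le\psi(s/2).
\]
A copy $X'$ of $X$, conditionally independent given $Y$, satisfies
$\|X-X'\|\le4s$ and $I(X;X')\le\psi(s/2)$. Hence $D_N(\psi(s/2))\le4s$. Let
$N\to\infty$ and take $s=2\psi^{-1}(R)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{examples}]
(1) Let $\varrho_k$ be the correlation of the $k$-th coordinates of $X$ and $Y$
in an eigenbasis of the covariance. Then
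\[
 \E\|X-Y\|^2=2\sum_k\lambda_k(1-\varrho_k),\qquad
 I(X;Y)\ge-\tfrac12\sum_k\log(1-\varrho_k^2),
\]
with equality for a product of Gaussian couplings. Minimizing
$I+\beta\E\|X-Y\|^2$ term by term gives
$\varrho_k/(1-\varrho_k^2)=2\beta\lambda_k$. The graph of $D$ is thus
parametrized by
\[
 R=-\tfrac12\sum_k\log(1-\varrho_k^2),\qquad
 \beta D(R)^2=\sum_k\frac{\varrho_k}{1+\varrho_k}.
\]
Define $\varrho(u)\in(0,1)$ by $u^b=(1-\varrho^2)/\varrho$. The summands are
monotone in $\lambda_k$. So, as $\beta\to\infty$, the two sums are equivalent
to $(2\beta A)^{1/b}$ times
\[
 \int_0^\infty-\tfrac12\log(1-\varrho^2)\,du=I_b\qquad\text{and}\qquad
 \int_0^\infty u^{-b}(1-\varrho)\,du=\frac{I_b}{b-1}
\]
respectively. Both integrals reduce by parts to
$\int_0^1(1-\varrho^2)^{1/b-1}\varrho^{1-1/b}d\varrho=I_b$. Eliminating $\beta$
gives $D(R)^2\sim2AI_b^{\,b}R^{1-b}/(b-1)$.

(2) A subadditivity argument for the analogous quantization constant appears in
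\cite{DS}. On paths starting at $0$ we have
$\frac12\|z\|_\infty\le\|z\|_*\le\|z\|_\infty$. Take a coupling with
$I(X;Y)\le kR$, and cut $[0,1]$ into $k$ equal intervals. The increments of $X$
on these intervals are independent. So on one of them the increments of $X$ and
$Y$ have mutual information at most $R$. Passing to such increments does not
increase $\|\cdot\|_*$, and Brownian scaling gives
$D_*(R)\le\sqrt k\,D_*(kR)$. Since $D_*$ is monotone, it follows that
$\sqrt R\,D_*(R)\to c_d$. The limit is finite because
$D_*\le D\le8\psi^{-1}$ and $\psi(t)=O(t^{-2})$. It remains to prove that
$\limsup\sqrt R\,D(R)\le c_d$.

Fix $0<\eps<1$, and let $r=D_*(\log n)$. By \eqref{avg} and Theorem \ref{gauss}
for $\|\cdot\|_*$, there is a coupling with density at most $n$ whose
difference $Z$ satisfies $\E\|Z\|_*^2\sim r^2$. By Markov's inequality,
$\|Z\|_*\le(1+\eps)r$ with probability bounded below. Cover the ball of radius
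$(1+\eps)r$ in $\R^d$ by a bounded number of balls of radius $\eps r$. We find
a deterministic $v$ such that $\sup_t|Z(t)-v|\le(1+2\eps)r$ with probability at
least $\eta(\eps,d)>0$. In particular $|v|\le(1+2\eps)r$.

Similarly, by scaling, if $\tau=\tau(\eps)$ is small then there is a coupling
of Brownian motions on $[0,\tau]$ with density at most
$n'=\lceil n^\eps\rceil$ whose difference stays below $\eps r$ with probability
at least $1/2$. Run this coupling, continue with independent increments given
by the previous one, and stop at time $1$. Finally, add $h(t)=v\min(t/\tau,1)$
to the second path. The two paths are now within $(1+3\eps)r$ of each other
with probability at least $\eta/2$.

The Cameron--Martin norm of $h$ tends to $0$. So the density of the second path
with respect to $\mu$ is at most $2$ with probability tending to $1$. Restrict
the joint law to this event and divide it by $2$. The resulting measure
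satisfies the hypotheses of Lemma \ref{converse} with $e^R=nn'$. Hence
$(1-\eps)D(\log nn')\le(1+3\eps)r$ for large $n$. Letting $n\to\infty$ and then
$\eps\to0$ completes the proof.
\end{proof}

\end{document}
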